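\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{The Helmholtz decomposition of a $BMO$ type vector field in a perturbed half space via reflection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Helmholtz decomposition, due to Giga and Gu, for $L^2$ vector fields of bounded mean oscillation with a controlled normal component in a perturbed half space.
The proof applies in every dimension $n\geq2$ to the region above any graph whose gradient is bounded and Lipschitz, so the perturbation need not be small.
\end{abstract}

\section{Introduction} \label{sec:intro}

This note revisits the main theorem of Giga and Gu \cite{GGp}.
In any domain, an $L^2$ vector field splits orthogonally into a solenoidal field and a gradient.
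The splitting persists in $L^p$, $1<p<\infty$, for many domains \cite{Gal}, and in $L^p\cap L^2$, $2\leq p<\infty$, for uniformly smooth ones \cite{FKS}, but it fails in $L^\infty$.
As a substitute for $L^\infty$, Giga and Gu introduced a space of $BMO$ vector fields whose normal component is controlled at the boundary.
They decomposed it in the half space \cite{GGh} and in bounded $C^3$ domains \cite{GGb}, and decomposed its intersection with $L^2$ in slightly perturbed half spaces \cite{GGp}.
The later extension to uniformly $C^3$ domains \cite{GGu} uses the theorem of \cite{GGp} as an input.

We first fix the setting.
Write $x=(x',x_n)\in\mathbf{R}^n$ and let $\nabla'$ be the gradient in $x'$.
We work in
\[
\Omega=\mathbf{R}^n_h:=\{x\in\mathbf{R}^n \mid x_n>h(x')\},
\]
where $h\in C^1(\mathbf{R}^{n-1})$ satisfies
\begin{equation} \label{H}
|\nabla'h(x')|\leq L,\qquad |\nabla'h(x')-\nabla'h(y')|\leq L|x'-y'| \qquad (x',y'\in\mathbf{R}^{n-1}).
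\end{equation}
Let $\Gamma=\partial\Omega$, let $\mathbf{n}$ be the exterior unit normal, and let $d$ be the distance from $\Gamma$.
We write $\Omega_r(z):=\Omega\cap B_r(z)$ and denote by $f_B$ the mean of $f$ over $B$.
The seminorms and the norm in question are
\begin{gather*}
[f]_{BMO^\infty(\Omega)}:=\sup_{B\subset\Omega}\frac1{|B|}\int_B|f-f_B|\,dx,\qquad
[f]_{b^\infty(\Gamma)}:=\sup_{z\in\Gamma,\ r>0}r^{-n}\int_{\Omega_r(z)}|f|\,dx,\\
\|v\|_{vBMOL^2(\Omega)}:=[v]_{BMO^\infty(\Omega)}+[\nabla d\cdot v]_{b^\infty(\Gamma)}+\|v\|_{L^2(\Omega)},
\end{gather*}
where $B$ runs over balls.
The space $vBMOL^2(\Omega)$ consists of the fields $v\in L^2(\Omega)^n$ of finite norm.
By the Cauchy--Schwarz inequality, radii $r\geq\rho$ contribute at most $C(n)\rho^{-n/2}\|v\|_{L^2(\Omega)}$ to either supremum.
Restricting the radii to $r<\mu$ and $r<\nu$, as \cite{GGp} allows, therefore gives an equivalent norm.

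The normal trace is defined by the Gauss--Green formula, as in \cite{GGt}.
Thus, for $f\in L^2(\Omega)^n$, the conditions $\operatorname{div}f=0$ in $\Omega$ and $f\cdot\mathbf{n}=0$ on $\Gamma$ together mean that
\begin{equation} \label{W}
\int_\Omega f\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbf{R}^n).
\end{equation}
By mollification, \eqref{W} then holds for all compactly supported $\varphi$ in the Sobolev space $H^1(\mathbf{R}^n)$.
We set
\begin{align*}
vBMOL^2_\sigma(\Omega)&:=\{f\in vBMOL^2(\Omega)\mid \operatorname{div}f=0\text{ in }\Omega,\ f\cdot\mathbf{n}=0\text{ on }\Gamma\},\\
GvBMOL^2(\Omega)&:=\{\nabla p\in vBMOL^2(\Omega)\mid p\in L^2_{loc}(\Omega)\}.
\end{align*}

\begin{theorem} \label{M}
Let $n\geq2$ and let $\Omega=\mathbf{R}^n_h$ with $h$ satisfying \eqref{H}.
Every $v\in vBMOL^2(\Omega)$ can be written in exactly one way as $v=v_0+\nabla q$ with $v_0\in vBMOL^2_\sigma(\Omega)$ and $\nabla q\in GvBMOL^2(\Omega)$, and
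\[
\|v_0\|_{vBMOL^2(\Omega)}+\|\nabla q\|_{vBMOL^2(\Omega)}\leq C(n,L)\|v\|_{vBMOL^2(\Omega)}.
\]
Consequently $v\mapsto v_0$ is a bounded linear projection of $vBMOL^2(\Omega)$ onto $vBMOL^2_\sigma(\Omega)$ along $GvBMOL^2(\Omega)$.
\end{theorem}

This contains \cite[Theorem 1]{GGp}, including the dependence of the constant.
That theorem assumes $n\geq3$, $h\in C^3_c(\mathbf{R}^{n-1})$, $|\nabla'^2h|<K$, $\operatorname{supp}h\subset\overline{B_{R_h}(0')}$ and a smallness condition, and its constant depends on $K$, $R_h$ and the reach of $\Gamma$.
Any such $h$ satisfies \eqref{H} with $L=nK(1+R_h)$.

In \cite{GGp}, $q$ is built from a volume potential and a single layer potential, which requires trace estimates in $L^\infty\cap\dot H^{-1/2}$ and the inversion of a boundary integral operator.
We instead take $q$ from the $L^2$ decomposition and estimate it directly.
The idea is to measure how well a field is approximated near $z\in\Gamma$ by a constant vector \emph{tangent} to $\Gamma$ at $z$.
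We define
\[
\mathcal{E}(f;z,r):=\inf_{c\,\cdot\,\mathbf{n}(z)=0}\Big(r^{-n/2}\|f-c\|_{L^2(\Omega_r(z))}+r^{1/2}|c|\Big),\qquad
[f]_{\tan}:=\sup_{z\in\Gamma,\ r>0}\mathcal{E}(f;z,r).
\]
The term $r^{1/2}|c|$ will absorb all errors caused by the curvature.
The choice $c=0$ gives
\begin{equation} \label{big}
\mathcal{E}(f;z,r)\leq r^{-n/2}\|f\|_{L^2(\Omega)},
\end{equation}
so only small radii matter.
From now on $C$ denotes constants depending only on $n$ and $L$, except in Lemma \ref{OS} and its proof.

\begin{lemma}[Comparison of seminorms] \label{CS}
For $f\in L^2(\Omega)^n$ we have
\begin{enumerate}
\item[(i)] $[\nabla d\cdot f]_{b^\infty(\Gamma)}\leq C\big([f]_{\tan}+\|f\|_{L^2(\Omega)}\big)$,
\item[(ii)] $[f]_{\tan}\leq C\|f\|_{vBMOL^2(\Omega)}$.
\end{enumerate}
\end{lemma}

The only elliptic estimate we need concerns the Laplacian in a ball.
For a ball $B$ we put
\[
\|f\|_B:=\Big(\frac1{|B|}\int_B|f|^2\,dx\Big)^{1/2},\qquad
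\omega(f,B):=\|f-f_B\|_B=\min_c\|f-c\|_B.
\]

\begin{lemma}[Oscillation estimate at one point] \label{OS}
Let $B_r$, $0<r\leq R\leq1$, be concentric balls and let $M,\Lambda\geq0$.
Suppose that $u\in H^1(B_R)$ and $F\in L^2(B_R)^n$ satisfy $\Delta u=\operatorname{div}F$ in $B_R$ and
\[
\omega(F,B_r)\leq M+\Lambda r\|\nabla u\|_{B_r}\qquad(0<r\leq R).
\]
Then $\Phi(r):=\omega(\nabla u,B_r)+r^{1/2}\|\nabla u\|_{B_r}$ satisfies
\[
\Phi(r)\leq C(n,\Lambda)\big(M+\Phi(R)\big)\qquad(0<r\leq R).
\]
\end{lemma}

We apply Lemma \ref{OS} twice.
At a boundary point we shear $\Omega$ onto its tangent half space and reflect.
The vectors fixed by the reflection are exactly the tangent ones, so the lemma turns a bound for $[v]_{\tan}$ into a bound for $[\nabla q]_{\tan}$.
This controls the normal component of $\nabla q$, and it also provides the starting value $\Phi(R)$ for the second application, at interior points.

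The individual techniques are known.
Lemma \ref{OS} is a version of Campanato's iteration \cite{Cam}; see Acquistapace \cite{Acq} for $BMO$ estimates in the Dirichlet problem.
The chain of balls in the proof of Lemma \ref{CS} is of the kind used by Jones \cite{Jon} and Staples \cite{Sta}.
Extending the tangential part evenly and the normal part oddly is the device of \cite{GGh}, and \cite{GGu} also starts from a decomposition known in a larger space.
The closest works in method are those of M\'acha and Schwarzacher \cite{MS} and of Dong, Yang and Yang \cite{DYY}.
The former obtains $BMO$ estimates for planar Stokes systems with slip conditions by flattening and reflection.
The latter proves a $BMO$ gradient estimate for the Neumann problem in bounded domains by flattening, mean oscillation estimates and $BMO$ multipliers; that estimate does not include the seminorm of the normal component.
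What we add is the use of $[\,\cdot\,]_{\tan}$, which handles the oscillation and the normal component in one step.
No result of these papers is used below.
Beyond elementary facts on Sobolev spaces and harmonic functions, we quote only the John--Nirenberg inequality, Vitali's covering lemma and the $L^2$ decomposition.

Section \ref{sec:CS} contains the proof of Lemma \ref{CS}, and Section \ref{sec:OS} that of Lemma \ref{OS}.
In Section \ref{sec:N} we estimate $\nabla q$ and deduce Theorem \ref{M}.

\section{Tangential approximation of a $BMO$ vector field} \label{sec:CS}

\subsection{The normal component}

At almost every $x\in\Omega$ the function $d$ is differentiable, and then $\nabla d(x)=-\mathbf{n}(\pi x)$, where $\pi x$ is a nearest point of $\Gamma$.
By \eqref{H}, the normal $\mathbf{n}=(\nabla'h,-1)/(1+|\nabla'h|^2)^{1/2}$ is $L$-Lipschitz on $\Gamma$.
For $z\in\Gamma$ we have $|\pi x-z|\leq2|x-z|$, hence $|\nabla d(x)+\mathbf{n}(z)|\leq2L|x-z|$.
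It follows that for every $c\in\mathbf{R}^n$,
\begin{equation} \label{geo}
|\nabla d\cdot f+\mathbf{n}(z)\cdot c|\leq|f-c|+2Lr|c|\qquad\text{a.e.\ in }\Omega_r(z).
\end{equation}

\begin{proof}[Proof of Lemma \ref{CS} (i)]
For $r\leq1$, integrating \eqref{geo} with $c\cdot\mathbf{n}(z)=0$ gives
\[
r^{-n}\int_{\Omega_r(z)}|\nabla d\cdot f|\,dx\leq C\mathcal{E}(f;z,r).
\]
Larger radii are controlled by $\|f\|_{L^2(\Omega)}$.
\end{proof}

\subsection{Oscillation up to the boundary}

We set
\[
A:=2n(1+L),\qquad \delta(x):=\frac{x_n-h(x')}{A}.
\]
The function $\delta$ vanishes on $\Gamma$ and has Lipschitz constant at most $1/(2n)\leq1/4$.
Hence $0<\delta\leq d/(2n)$ in $\Omega$.
We use the John--Nirenberg inequality \cite{JN} in the form
\begin{equation} \label{JN}
\omega(f,B_r(x))\leq C(n)[f]_{BMO^\infty(\Omega)}\qquad(x\in\Omega,\ 0<r\leq\delta(x)).
\end{equation}
Since $B_{2nr}(x)\subset\Omega$, there is room to pass between balls and cubes, so \eqref{JN} follows from the classical statement on a cube.

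\begin{proof}[Proof of Lemma \ref{CS} (ii)]
Put $N:=\|f\|_{vBMOL^2(\Omega)}$, $B^x:=B_{\delta(x)}(x)$ and $m(x):=f_{B^x}$.
If $|y-x|\leq\delta(x)$, then $\frac34\delta(x)\leq\delta(y)\leq\frac54\delta(x)$, and both $B^x$ and $B^y$ lie in $B_{3\delta(x)}(x)\subset\Omega$.
Comparison with the mean over this last ball gives
\begin{equation} \label{step}
|m(x)-m(y)|\leq CN\qquad\text{if }|y-x|\leq\delta(x).
\end{equation}
Now traverse a segment $[x,y]\subset\Omega$ in steps whose length is the value of $\delta$ at the current point, the last step being possibly shorter.
Each full step contributes at least $4/5$ to $\int ds/\delta$, so
\begin{equation} \label{chain}
|m(x)-m(y)|\leq CN\Big(1+\int_{[x,y]}\frac{ds}{\delta}\Big).
\end{equation}

Let $z\in\Gamma$.
By \eqref{big} we may assume $r\leq1$.
Let $a_r:=z+Are_n$, so that $\delta(a_r)=r$, and take $c:=m(a_r)$.
Since $|m(a_1)|\leq C\|f\|_{L^2(\Omega)}$, estimate \eqref{chain} on $[a_r,a_1]$ yields $|c|\leq CN(1+\log(1/r))$.
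In particular,
\begin{equation} \label{c}
r^{1/2}|c|\leq CN.
\end{equation}

For $x\in\Omega_r(z)$ we have $\delta(x)<r/4$, $|a_r-x|\leq(A+1)r$ and
\[
\delta\big(x+t(a_r-x)\big)\geq\delta(x+tAre_n)-\tfrac14t|z-x|\geq\delta(x)+\tfrac34tr\qquad(0\leq t\leq1).
\]
Thus $[x,a_r]\subset\Omega$, and \eqref{chain} gives $|m(x)-c|\leq CN\log(r/\delta(x))$.
Integrating first in $x_n$, we obtain
\[
\int_{\Omega_r(z)}|m-c|^2\,dx\leq CN^2r^{n-1}\int_0^r\log^2(r/s)\,ds\leq CN^2r^n.
\]
By Vitali's covering lemma, $\Omega_r(z)$ is covered by countably many balls $B^{x_i}$, $x_i\in\Omega_r(z)$, such that the balls $B_{\delta(x_i)/5}(x_i)\subset B_{2r}(z)$ are disjoint.
By \eqref{JN} and \eqref{step},
\[
\int_{\Omega_r(z)}|f-m|^2\,dx\leq\sum_i\int_{B^{x_i}}|f-m|^2\,dx\leq CN^2\sum_i|B^{x_i}|\leq CN^2r^n.
\]
The last two estimates show that
\begin{equation} \label{osc}
r^{-n/2}\|f-c\|_{L^2(\Omega_r(z))}\leq CN.
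\end{equation}

It remains to make $c$ tangent.
The set $\Omega_r(z)$ contains the ball $B^{z+re_n/2}$ of radius $r/(2A)$.
Averaging \eqref{geo} over $\Omega_r(z)$ and using \eqref{c} and \eqref{osc}, we therefore get
\[
|\mathbf{n}(z)\cdot c|\leq C[\nabla d\cdot f]_{b^\infty(\Gamma)}+CN\leq CN.
\]
Hence \eqref{c} and \eqref{osc} remain true for $c-(\mathbf{n}(z)\cdot c)\mathbf{n}(z)$ in place of $c$, which proves $\mathcal{E}(f;z,r)\leq CN$.
\end{proof}

\section{Oscillation estimate for the Poisson equation} \label{sec:OS}

\begin{proof}[Proof of Lemma \ref{OS}]
For $r\leq R$, let $w$ be the harmonic function in $B_r$ with $u-w\in H^1_0(B_r)$.
Testing $\Delta(u-w)=\operatorname{div}(F-F_{B_r})$ with $u-w$ gives
\[
\|\nabla u-\nabla w\|_{B_r}\leq\omega(F,B_r).
\]
The interior gradient estimate for the harmonic field $\nabla w-(\nabla w)_{B_r}$ gives
\[
\omega(\nabla w,B_{\theta r})\leq C_0(n)\,\theta\,\omega(\nabla w,B_r)\qquad(0<\theta\leq1/2).
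\]
Fix $\theta=\theta(n)\leq1/16$ with $C_0\theta\leq1/4$.
By the triangle inequality,
\begin{align*}
\omega(\nabla u,B_{\theta r})&\leq\tfrac14\,\omega(\nabla u,B_r)+\big(\tfrac14+\theta^{-n/2}\big)\,\omega(F,B_r),\\
\|\nabla u\|_{B_{\theta r}}&\leq\|\nabla u\|_{B_r}+\theta^{-n/2}\,\omega(\nabla u,B_r).
\end{align*}
Multiply the second line by $(\theta r)^{1/2}\leq r^{1/2}/4$ and add it to the first.
Since $\omega(F,B_r)\leq M+\Lambda r^{1/2}\Phi(r)$, we find
\[
\Phi(\theta r)\leq\big(\tfrac14+C_1r^{1/2}\big)\Phi(r)+C_1M
\]
with $C_1=C_1(n,\Lambda)\geq1$.
With $r_0:=(4C_1)^{-2}$ this implies
\[
\Phi(\theta r)\leq\tfrac12\Phi(r)+C_1M\qquad(0<r\leq r_0R).
\]
For $\theta r_0R\leq r\leq R$, the definition of $\Phi$ gives $\Phi(r)\leq(\theta r_0)^{-n/2}\Phi(R)$.
Every smaller radius has the form $\theta^kr$ with $\theta r_0R\leq r\leq r_0R$.
By induction on $k$, we conclude that $\Phi\leq(\theta r_0)^{-n/2}\Phi(R)+2C_1M$ on $(0,R]$.
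\end{proof}

\section{Estimates for the weak Neumann problem} \label{sec:N}

\subsection{The decomposition in $L^2$}

In any domain, $G^2(\Omega):=\{\nabla p\in L^2(\Omega)^n\mid p\in L^2_{loc}(\Omega)\}$ is a closed subspace of $L^2(\Omega)^n$; see \cite[Section III.1]{Gal}.

\begin{proposition} \label{L2}
Each $v\in L^2(\Omega)^n$ has exactly one decomposition $v=v_0+\nabla q$ in which $\nabla q\in G^2(\Omega)$ and $v_0$ satisfies \eqref{W}.
Moreover, $\|\nabla q\|_{L^2(\Omega)}\leq\|v\|_{L^2(\Omega)}$ and $q\in H^1(\Omega_R(0))$ for all $R>0$.
\end{proposition}

\begin{proof}
For existence and the estimate, let $\nabla q$ be the orthogonal projection of $v$ onto $G^2(\Omega)$.
If $\nabla p\in G^2(\Omega)$, the identity $p(x)=p(x+e_n)-\int_0^1\partial_np(x+te_n)\,dt$ shows that $p\in H^1(\Omega_R(0))$ for all $R$.

For uniqueness, suppose that $\nabla p\in G^2(\Omega)$ satisfies \eqref{W}.
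Extend $p$ by $p(x',x_n):=p(x',2h(x')-x_n)$ for $x_n<h(x')$.
As $h$ is Lipschitz, $p\in H^1_{loc}(\mathbf{R}^n)$ and $\nabla p\in L^2(\mathbf{R}^n)^n$.
Take $\chi\in C_c^\infty(B_2(0))$ with $\chi\geq0$ and $\chi=1$ on $B_1(0)$, and let $D_R:=B_{2R}(0)\setminus B_R(0)$.
Testing \eqref{W} with $\chi(\cdot/R)(p-p_{D_R})$ and using Poincar\'e's inequality on $D_R$, we get
\[
\int_{\Omega_R(0)}|\nabla p|^2\,dx\leq C\int_{D_R}|\nabla p|^2\,dx\longrightarrow0\qquad(R\to\infty).
\]
Hence $\nabla p=0$.
\end{proof}

For the rest of the paper, $v\in vBMOL^2(\Omega)$, $N:=\|v\|_{vBMOL^2(\Omega)}$, and $v=v_0+\nabla q$ is the decomposition of Proposition \ref{L2}.

\subsection{Estimate at the boundary}

\begin{proposition} \label{BD}
We have $[\nabla q]_{\tan}\leq CN$.
\end{proposition}

\begin{proof}
Fix $z\in\Gamma$ and translate so that $z=0$.
Write $B_r=B_r(0)$.
Let $H:=\{y\mid y_n>\nabla'h(0')\cdot y'\}$ be the tangent half space and $H_r:=H\cap B_r$.
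The shear
\[
\Psi(y):=\big(y',\ y_n+h(y')-\nabla'h(0')\cdot y'\big)
\]
is a $C^1$ diffeomorphism of $\mathbf{R}^n$ which fixes $0$ and maps $H$ onto $\Omega$.
By \eqref{H}, its Jacobian matrix $J$ satisfies
\begin{equation} \label{J}
\det J=1,\qquad|J^{\pm1}(y)-I|\leq L\min\{|y|,2\}.
\end{equation}
In particular, $\Psi$ and $\Psi^{-1}$ are $A$-Lipschitz, so $\Omega_{r/A}(0)\subset\Psi(H_r)\subset\Omega_{Ar}(0)$.

On $H$ we define
\[
u:=q\circ\Psi,\qquad W:=J^{-1}(v_0\circ\Psi),\qquad F:=\nabla u+W.
\]
Since $(\nabla q)\circ\Psi=J^{-\mathrm{T}}\nabla u$, we have $F=J^{-1}(v\circ\Psi)+(I-J^{-1}J^{-\mathrm{T}})\nabla u$.
Thus \eqref{J} gives, for every $c\in\mathbf{R}^n$ and a.e.\ in $H_r$,
\begin{align}
|F-c|&\leq C\big(|v\circ\Psi-c|+r|c|+r|\nabla u|\big), \label{F}\\
|(\nabla q)\circ\Psi-c|&\leq|\nabla u-c|+Lr|\nabla u|. \label{Q}
\end{align}

Let $S:=I-2\,\mathbf{n}(0)\otimes\mathbf{n}(0)$ be the reflection in $\partial H$.
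Extend $u$, $W$ and $F$ to $\mathbf{R}^n$ by
\[
u(Sy)=u(y),\qquad W(Sy)=SW(y),\qquad F(Sy)=SF(y).
\]
Then $u\in H^1_{loc}(\mathbf{R}^n)$, $\nabla u(Sy)=S\nabla u(y)$, and $F=\nabla u+W$ in all of $\mathbf{R}^n$.
For $\varphi\in C_c^\infty(\mathbf{R}^n)$ and $\psi:=\varphi+\varphi\circ S$, changing variables and using \eqref{W} for $v_0$ gives
\[
\int_{\mathbf{R}^n}W\cdot\nabla\varphi\,dy=\int_HW\cdot\nabla\psi\,dy=\int_\Omega v_0\cdot\nabla(\psi\circ\Psi^{-1})\,dx=0.
\]
Therefore $\Delta u=\operatorname{div}F$ in $\mathbf{R}^n$.

If $c\cdot\mathbf{n}(0)=0$, then $Sc=c$, so $|F-c|$ is invariant under $S$.
Integrate the square of \eqref{F} over $H_r$ and take the infimum over such $c$.
For $r\leq1$ this yields
\[
\omega(F,B_r)\leq C\mathcal{E}(v;0,Ar)+Cr\|\nabla u\|_{B_r}\leq CN+Cr\|\nabla u\|_{B_r},
\]
where the last step is Lemma \ref{CS} (ii).
We apply Lemma \ref{OS} with $R=1$.
Since $\Phi(1)\leq C\|\nabla q\|_{L^2(\Omega)}\leq CN$, we obtain $\Phi(r)\leq CN$ for all $r\leq1$.

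Now take $c:=(\nabla u)_{B_r}$.
By symmetry $Sc=c$, that is, $c\cdot\mathbf{n}(0)=0$.
Also $|c|\leq\|\nabla u\|_{B_r}$.
Hence \eqref{Q} gives
\[
\mathcal{E}(\nabla q;0,r/A)\leq C\Phi(r)\leq CN\qquad(0<r\leq1).
\]
Radii larger than $1/A$ are covered by \eqref{big}.
\end{proof}

\subsection{Interior estimate and conclusion}

\begin{proof}[Proof of Theorem \ref{M}]
Propositions \ref{L2} and \ref{BD} and Lemma \ref{CS} (i) give
\[
\|\nabla q\|_{L^2(\Omega)}+[\nabla d\cdot\nabla q]_{b^\infty(\Gamma)}\leq CN.
\]
To bound $[\nabla q]_{BMO^\infty(\Omega)}$, it suffices to show that $\omega(\nabla q,B_r(x))\leq CN$ whenever $B_r(x)\subset\Omega$ and $r<1$.
Let $\Phi$ be the function of Lemma \ref{OS} for $u=q$ and balls centered at $x$.
Put $R:=\max\{r,\min\{\delta(x),1\}\}$, so that $r\leq R\leq1$ and $B_R(x)\subset\Omega$.

We claim that $\Phi(R)\leq CN$.
If $R=1$, this follows from the $L^2$ bound.
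Otherwise $R\geq\delta(x)$, and so $B_R(x)\subset\Omega_{2AR}(z)$ with $z=(x',h(x'))$.
Since $\Phi(R)\leq2\|\nabla q-c\|_{B_R(x)}+R^{1/2}|c|$ for every $c$, Proposition \ref{BD} gives
\[
\Phi(R)\leq C\mathcal{E}(\nabla q;z,2AR)\leq CN.
\]
This proves the claim and settles the case $r=R$.
If $r<R$, then $R\leq\delta(x)$.
In this case $\Delta q=\operatorname{div}v$ in $B_R(x)$ by \eqref{W}, and $\omega(v,B_s(x))\leq CN$ for $s\leq R$ by \eqref{JN}.
Lemma \ref{OS} with $F=v$ and $\Lambda=0$ gives $\omega(\nabla q,B_r(x))\leq\Phi(r)\leq CN$.

We have shown that $\|\nabla q\|_{vBMOL^2(\Omega)}\leq CN$, and the same bound follows for $v_0=v-\nabla q$.
Thus $v_0\in vBMOL^2_\sigma(\Omega)$ and $\nabla q\in GvBMOL^2(\Omega)$.
Uniqueness is contained in Proposition \ref{L2}.
It implies that $v\mapsto v_0$ is linear, is the identity on $vBMOL^2_\sigma(\Omega)$, and vanishes exactly on $GvBMOL^2(\Omega)$.
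\end{proof}

\begin{thebibliography}{99}

\bibitem{Acq} P.~Acquistapace, On BMO regularity for linear elliptic systems, \emph{Ann. Mat. Pura Appl.} (4) \textbf{161} (1992), 231--269.

\bibitem{Cam} S.~Campanato, Equazioni ellittiche del II ordine e spazi $\mathcal{L}^{(2,\lambda)}$, \emph{Ann. Mat. Pura Appl.} (4) \textbf{69} (1965), 321--381.

\bibitem{DYY} H.~Dong, D.~Yang and S.~Yang, Global BMO-Sobolev estimates for second-order linear elliptic equations on Lipschitz domains, arXiv:2409.19498.

\bibitem{FKS} R.~Farwig, H.~Kozono and H.~Sohr, An $L^q$-approach to Stokes and Navier-Stokes equations in general domains, \emph{Acta Math.} \textbf{195} (2005), 21--53.

\bibitem{Gal} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{GGh} Y.~Giga and Z.~Gu, On the Helmholtz decompositions of vector fields of bounded mean oscillation and in real Hardy spaces over the half space, \emph{Adv. Math. Sci. Appl.} \textbf{29} (2020), 87--128.

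\bibitem{GGt} Y.~Giga and Z.~Gu, Normal trace for vector fields of bounded mean oscillation, arXiv:2011.12029.

\bibitem{GGb} Y.~Giga and Z.~Gu, The Helmholtz decomposition of a space of vector fields with bounded mean oscillation in a bounded domain, arXiv:2110.00826.

\bibitem{GGp} Y.~Giga and Z.~Gu, The Helmholtz decomposition of a $BMO$ type vector field in a slightly perturbed half space, arXiv:2301.02701.

\bibitem{GGu} Y.~Giga and Z.~Gu, The Helmholtz decomposition of a $BMO$ type vector field in general unbounded domains, arXiv:2307.09842.

\bibitem{JN} F.~John and L.~Nirenberg, On functions of bounded mean oscillation, \emph{Comm. Pure Appl. Math.} \textbf{14} (1961), 415--426.

\bibitem{Jon} P.~W.~Jones, Extension theorems for BMO, \emph{Indiana Univ. Math. J.} \textbf{29} (1980), 41--66.

\bibitem{MS} V.~M\'acha and S.~Schwarzacher, Global continuity and BMO estimates for non-Newtonian fluids with perfect slip boundary conditions, \emph{Rev. Mat. Iberoam.} \textbf{37} (2021); arXiv:1710.09426.

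\bibitem{Sta} S.~G.~Staples, $L^p$-averaging domains and the Poincar\'e inequality, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{14} (1989), 103--127.

\end{thebibliography}

\end{document}
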